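\documentclass[10pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\re}{\mathbb R}
\newcommand{\dV}{\,d\mathcal V}
\newcommand{\TT}{\mathsf T}
\newcommand{\ud}{\overline{\mathrm D}}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\suppo}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title{From the Allen-Cahn Equation to Brakke's Flows\\
in Riemannian manifolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of Pisante and Punzo that the
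energy measures of the parabolic Allen-Cahn equation on a Riemannian manifold
converge to a rectifiable Brakke flow. It covers every dimension and general
initial data. Huisken's monotonicity formula, the Clearing-Out Lemma, forward
densities and upper density bounds are not used. One maximum principle bounds
the discrepancy by a small multiple of the energy density. Rectifiability and
equipartition then follow at a fixed time, by averaging the logarithm of the
density ratio against the energy.
\end{abstract}

\section{Introduction}

Let $M$ be an $N$-dimensional Riemannian manifold with volume measure
$\mathcal V$. For $0<\e<1$ we consider smooth solutions of the Allen-Cahn
equation
\begin{equation}\label{ac}
\pa_t u^\e=\Delta u^\e-\frac1{\e^2}f(u^\e)\quad\text{in }M\times(0,\infty).
\end{equation}
The nonlinearity comes from a balanced double well potential, as in
\cite{PP2}:
\[
\left\{
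\begin{array}{ll}
(i)& f=F',\text{ where }F\in C^\infty(\re)\text{ is even};\\
(ii)& f(0)=f(\pm1)=0,\quad f'(0)<0<f'(\pm1),\\
 & f<0\text{ in }(0,1),\quad f>0\text{ in }(1,\infty);\\
(iii)& F(\pm1)=0\text{ and }F>0\text{ elsewhere};\\
(iv)& \min_{[\alpha,\infty)}F''>0\text{ for some }\alpha\in(0,1).
\end{array}
\right.\leqno(H_0)
\]
The energy density, the discrepancy and the energy measure are
\[
e^\e:=\frac\e2|\nabla u^\e|^2+\frac{F(u^\e)}\e,\qquad
\xi^\e:=\frac\e2|\nabla u^\e|^2-\frac{F(u^\e)}\e,\qquad
d\mu^\e_t:=e^\e(\cdot,t)\dV .
\]
Throughout the paper we assume $(H_0)$ and the two bounds
\[
\left\{
\begin{array}{ll}
(i)& |u^\e|\le k_0\text{ in }M\times(0,\infty),
\text{ with }k_0\text{ independent of }\e;\\
(ii)& \sup_{\e}\sup_{0<t<T}\mu^\e_t(K)<\infty
\text{ for all compact }K\subset M\text{ and }T>0.
\end{array}
\right.\leqno(H_1)
\]
Nothing else is asked of the initial data. These are the hypotheses of the main
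theorem of Pisante and Punzo \cite[Theorem 7.1]{PP2}. It asserts that the limit
measures $\mu_t$ are $(N-1)$-rectifiable for a.e.\ $t>0$, and that Brakke's
inequality
\[
\ud_t\mu_t(\phi)\le\int_M\big\{-\phi|\vec H|^2+
\langle\nabla\phi,T_x\mu_t^\perp(\vec H)\rangle\big\}\,d\mu_t
\]
holds for every $t>0$ and every $\phi\in C^2_c(M;[0,\infty))$, with Brakke's
convention for the right hand side. Our purpose is to give a short proof of this
statement, which is Theorem \ref{main} below. The global lower bound on the
Ricci curvature assumed in \cite{PP2} will not be needed.

\smallskip

In $\re^N$ the result is due to Ilmanen \cite{Ilm1} for well prepared data, and
to Soner \cite{Son} for more general data. The proof in \cite{PP1,PP2} follows
Ilmanen's scheme. An upper bound for $\xi^\e$ gives a version of Huisken's
monotonicity formula. From it one derives upper density bounds, a Clearing-Out
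Lemma, and a lower bound for a forward Gaussian density outside a small set. A
further argument in space-time then shows that the discrepancy vanishes. The
same scheme underlies later work in general dimension, such as \cite{TT} and the
recent \cite{LT}.

The closest earlier work is Sato's simple proof \cite{Sato}, which argues at
fixed times. It is limited to $N=2,3$, and it obtains rectifiability and the
vanishing of the discrepancy by quoting the theorem of R\"oger and Sch\"atzle
\cite{RS} on De Giorgi's modified conjecture. We also argue at fixed times, but
we prove what is needed directly, in every dimension. Two observations make this
short.

The first is the \emph{relative} bound
\begin{equation}\label{rel0}
\xi^\e\le C\e^{1/4}(e^\e+1)
\quad\text{on compact subsets of }M\times(0,\infty),
\end{equation}
proved in Section \ref{s:disc}. With \eqref{rel0}, the discrepancy lowers the
logarithm of the density ratio $r^{1-N}\mu^\e_t(B_r(x))$ by at most
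$C\e^{1/4}$ per dyadic scale. There are only about $|\log\e|$ scales between
$\e$ and $1$, so the total loss is harmless.

The second concerns the remaining error in the logarithmic derivative of the
density ratio. It has the form $\omega(B_r(x))/\mu^\e_t(B_{r/2}(x))$, for a
measure $\omega$ of bounded mass, and by Fubini's theorem its integral against
$\mu^\e_t$ is bounded uniformly in $r$. Since the density ratio is bounded below
at scale $\e$ on the transition layer, the limit measure has positive upper
density almost everywhere (Section \ref{s:dens}). The same differential
inequality, read in the limit, then forces the discrepancy to vanish (Section
\ref{s:van}). All this holds along any sequence of times with bounded
dissipation, so the mean value theorem suffices to select the times used for
Brakke's inequality (Section \ref{s:br}).

\smallskip

Several ingredients are borrowed. Section \ref{s:lim}, the varifolds and the
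passage to the upper derivative go back to \cite{Br,Ilm1,Ilm2}. Adding a concave
function to $F$ before applying the maximum principle is an idea of Chen
\cite{Chen} and Hutchinson and Tonegawa \cite{HT}, carried out on manifolds in
\cite{PP1}; we choose a correction that almost vanishes at the wells, and this
is what gives \eqref{rel0} without iteration. Lemmas \ref{l:mono} and
\ref{l:layer} are versions of computations in \cite{HT,RS}. Deducing positive
density from stationary monotonicity, and equipartition from positive density,
is the plan of \cite{RS}; compare also \cite{AS}. The orthogonality argument in
Section \ref{s:br} is close to one in \cite{MR}.

No result of these papers is invoked. Besides textbook analysis, we use only the
three classical theorems stated in Section \ref{s:back}. The by-products of the
longer proof, such as the upper density bounds, are not recovered here. As in
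\cite{PP2}, integrality is not discussed.

\section{Background and notation}\label{s:back}

The letters $c,C$ denote positive constants. They may depend on $M$, $F$, the
bounds in $(H_1)$, and the compact sets and test functions under consideration,
but not on $\e$ or on the radius $r$. We write $\mu(\phi)=\int\phi\,d\mu$.
By $(H_0)$, for $|u|\le k_0$ we have
\begin{equation}\label{F}
\begin{gathered}
|f(u)|+|1-u^2|\le C\sqrt{F(u)},\\
f'(u)\ge c\quad\text{and}\quad f(u)^2\ge cF(u)\qquad\text{if }|u|\ge\alpha .
\end{gathered}
\end{equation}
Every $\phi\in C^2_c(M;[0,\infty))$ satisfies
\begin{equation}\label{sqrt}
|\nabla\phi|^2\le C\phi .
\end{equation}
Indeed, for a small fixed $s>0$, Taylor's formula gives
$0\le\phi(\exp_x(-s\nabla\phi(x)))\le\phi(x)-\frac s2|\nabla\phi(x)|^2$.

As in \cite{PP2}, we regard $M$ as isometrically embedded in some $\re^L$. The
symbols $|x-y|$, $\dist$ and $B_r(x)$ (a closed ball) refer to $\re^L$, while
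$\nabla$, $D$, $\di$ and $\Hess$ are intrinsic. If $U\subset M$ is open and
$K\subset U$ is compact, there is $r_0\in(0,1)$ such that
\begin{equation}\label{K}
K':=\{y\in M:\dist(y,K)\le r_0\}\ \text{ is a compact subset of }U,
\end{equation}
and such that, for $x\in K$ and $0<r\le r_0$,
\begin{equation}\label{geo}
\mathcal V(B_r(x))\le Cr^N,\qquad
\big|\Hess\tfrac12|\cdot-x|^2-I\big|\le Cr\quad\text{in }M\cap B_r(x).
\end{equation}

A \emph{varifold} on $M$ is a Radon measure $V$ on the set of pairs $(x,S)$,
where $S$ is a hyperplane of $T_xM$. We identify $S$ with the orthogonal
projection of $T_xM$ onto it, and set $S^\perp:=I-S$. The weight $\|V\|$ is the
image of $V$ in $M$. The first variation is
\[
\delta V(Y):=\int S:DY\,dV(x,S)
\]
for $C^1$ vector fields $Y$ on $M$ with compact support. An
$(N-1)$-rectifiable measure $\mu$, with approximate tangent planes $T_x\mu$,
defines the \emph{rectifiable varifold}
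$V_\mu(\psi):=\int\psi(x,T_x\mu)\,d\mu$. Its \emph{mean curvature} $\vec H$,
when it exists, is defined by
$\delta V_\mu(Y)=-\int\langle\vec H,Y\rangle\,d\mu$.

\begin{theorem}[Allard {\cite[5.5]{All}}; see also {\cite[40.5, 42.4]{Sim}}]
\label{t:all}
Let $V$ be a $k$-varifold in an open subset of $\re^L$, with locally bounded
first variation. If $\limsup_{r\to0}r^{-k}\|V\|(B_r(x))>0$ for
$\|V\|$-a.e.\ $x$, then $\|V\|$ is $k$-rectifiable and $V=V_{\|V\|}$.
\end{theorem}

This applies to varifolds in an open set $U\subset M$. Indeed, $U$ is relatively
closed in an open subset of $\re^L$, and the Euclidean first variation differs
from the intrinsic one by a term of order zero, controlled by the second
fundamental form of $M$. For $k=0$ the theorem is trivial.

\begin{theorem}[Besicovitch; see {\cite[Theorem 2.12]{Mat}}]\label{t:bes}
Let $\lambda,\mu$ be Radon measures on an open subset of $\re^L$. For
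$\mu$-a.e.\ $x$ the ratio $\lambda(B_r(x))/\mu(B_r(x))$ has a finite limit as
$r\to0$. If $\lambda\ll\mu$, the limit is $d\lambda/d\mu$.
\end{theorem}

\begin{theorem}[Interior gradient estimate; see {\cite{Lie}}]\label{t:grad}
Let $z$ be a smooth solution of $\pa_tz=a^{ij}z_{ij}+b^iz_i+h$ in
$\{|x|<1\}\times(-1,0]$, with $a^{ij}$ Lipschitz and uniformly elliptic and
$b^i$ bounded. Then $|\nabla z(0,0)|\le C(\|z\|_\infty+\|h\|_\infty)$, where $C$
depends only on $N$ and on the bounds for the coefficients.
\end{theorem}

Apply this to $u^\e(x_0+\e x,t_0+\e^2t)$ in local coordinates. For each compact
$Q\subset M\times(0,\infty)$ and all small $\e$, we obtain
\begin{equation}\label{grad}
\e|\nabla u^\e|\le C\quad\text{in }Q .
\end{equation}

\section{Compactness of the energy measures}\label{s:lim}

The stress tensor $\TT^\e:=e^\e I-\e\nabla u^\e\otimes\nabla u^\e$ satisfies
$\di\TT^\e=-\e\,\pa_tu^\e\,\nabla u^\e$, by \eqref{ac}. Hence, for every $C^1$
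vector field $Y$ with compact support,
\begin{equation}\label{stress}
\int_M\TT^\e:DY\dV=\int_M\e\,\pa_tu^\e\langle\nabla u^\e,Y\rangle\dV .
\end{equation}
For $\phi\in C^2_c(M)$, integration by parts and \eqref{ac} also give
\begin{equation}\label{dt}
\frac d{dt}\mu^\e_t(\phi)=-\int_M\e\phi(\pa_tu^\e)^2\dV
-\int_M\e\,\pa_tu^\e\langle\nabla u^\e,\nabla\phi\rangle\dV .
\end{equation}
If $\phi\ge0$, then Young's inequality, \eqref{sqrt} and $(H_1)$ yield
\begin{equation}\label{semi}
\frac d{dt}\mu^\e_t(\phi)\le C(\phi,T)-\frac12\int_M\e\phi(\pa_tu^\e)^2\dV
\qquad(0<t<T).
\end{equation}

\begin{proposition}\label{p:comp}
There are a sequence $\e_n\to0$ and Radon measures $\mu_t$ on $M$ such that
$\mu^{\e_n}_t\to\mu_t$ for every $t>0$. For any such sequence and any
$\phi\in C^2_c(M;[0,\infty))$, the function
$t\mapsto\mu_t(\phi)-C(\phi,T)t$ is nonincreasing in $(0,T)$.
\end{proposition}

\begin{proof}
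By $(H_1)$ and \eqref{semi}, the functions
$t\mapsto\mu^\e_t(\phi)-C(\phi,T)t$ are uniformly bounded and nonincreasing in
$(0,T)$. Helly's theorem and a diagonal argument give a sequence along which
they converge at every $t$, for all $T\in\mathbb N$ and all $\phi$ in a
countable family dense in $C_c(M;[0,\infty))$. By the local mass bounds, the
measures converge. Monotonicity passes to the limit.
\end{proof}

If the initial measures $\mu^\e_0$ are locally bounded as well, a further
subsequence gives convergence at $t=0$.

\section{Relative bound for the discrepancy}\label{s:disc}

In this section we prove \eqref{rel0}. We begin with a local maximum principle,
which will be applied twice.

\begin{lemma}\label{l:max}
Let $w=w^\e$ be smooth functions on $M\times(0,\infty)$. Assume that for each
compact $Q\subset M\times(0,\infty)$ there is $C$ such that, for small $\e$, we
have $w\le C$ in $Q$ and
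\begin{equation}\label{sub}
(\pa_t-\Delta)w\le C\e^{-1}|\nabla w|-\e^{-5/4}w\quad\text{in }Q\cap\{w>0\}.
\end{equation}
Then, for each such $Q$, we have $w\le\e^2$ in $Q$ for small $\e$.
\end{lemma}

\begin{proof}
Let $Q'$ be a compact neighborhood of $Q$ in $M\times(0,\infty)$. Fix a smooth
$\chi\ge0$, independent of $\e$, with $\chi=0$ in $Q$ and $\chi^9\ge w$ on
$\pa Q'$. If $w>\e^2$ somewhere in $Q$, then $w-\chi^9$ attains its maximum over
$Q'$ at an interior point, where $w>\e^2$ and $w>\chi^9$. At that point
\begin{gather*}
|\nabla w|=|\nabla\chi^9|\le C\chi^8\le Cw^{8/9}\le C\e^{-2/9}w,\\
(\pa_t-\Delta)w\ge(\pa_t-\Delta)\chi^9\ge-C\chi^7\ge-C\e^{-4/9}w .
\end{gather*}
So \eqref{sub} gives $\e^{-5/4}\le C\e^{-11/9}$. This is false for small $\e$,
because $5/4>11/9$.
\end{proof}

\begin{proposition}\label{p:rel}
For each compact $Q\subset M\times(0,\infty)$ there is $C$ such that
$\xi^\e\le C\e^{1/4}(e^\e+1)$ in $Q$ for small $\e$.
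\end{proposition}

\begin{proof}
Write $u=u^\e$. All inequalities below are meant on an arbitrary compact subset
of $M\times(0,\infty)$, for $\e$ small depending on that set.

\smallskip\noindent\emph{Step} 1. Let $w=\pm u-1$. Where $w>0$ we have
\[
(\pa_t-\Delta)w=-\e^{-2}f(1+w)\le-c\e^{-2}w .
\]
By Lemma \ref{l:max}, $|u|\le1+\e^2$. Since $uf(u)\le0$ for $|u|\le1$, it
follows that
\begin{equation}\label{near}
1-u^2\ge-3\e^2,\qquad uf(u)\le C\e^2 .
\end{equation}

\smallskip\noindent\emph{Step} 2. Set
\[
\kappa:=\e^{3/4},\quad g(u):=\kappa(1-u^2)+\kappa^2,\quad G:=F+g,\quad
w:=\frac{\e^2}2|\nabla u|^2-G(u).
\]
Then $w\le C$ by \eqref{grad}, and $g(u)\ge\kappa^2/2$ by \eqref{near}.
Bochner's formula and \eqref{ac} give
\begin{equation}\label{boch}
\e^2(\pa_t-\Delta)w=-\e^4|\Hess u|^2+fG'
-2\kappa\e^2|\nabla u|^2-\e^4\Ric(\nabla u,\nabla u).
\end{equation}
Consider a point where $w>0$. There
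\begin{equation}\label{low}
\e^2|\nabla u|^2=2(F+g+w)\ge2F+\kappa^2+2w .
\end{equation}
In particular $\nabla u\ne0$, and
$|G'|\le C(\sqrt F+\kappa)\le C\e|\nabla u|$ by \eqref{F}. Since
$\e^2\Hess u\,(\nabla u)=G'\nabla u+\nabla w$, we get
\[
\e^4|\Hess u|^2\ge(G')^2-2\frac{|G'|}{|\nabla u|}|\nabla w|
\ge(G')^2-C\e|\nabla w| .
\]
Moreover, by \eqref{near},
\[
fG'-(G')^2=-g'f-(g')^2\le2\kappa\,uf(u)\le C\kappa\e^2 .
\]
The Ricci term in \eqref{boch} is at most
$C\e^4|\nabla u|^2\le\kappa\e^2|\nabla u|^2$. Using \eqref{low} and
$C\e^2\le\kappa^2$, we arrive at
\[
\e^2(\pa_t-\Delta)w\le C\e|\nabla w|+C\kappa\e^2-\kappa(\kappa^2+2w)
\le C\e|\nabla w|-\kappa w .
\]
This is \eqref{sub}. Hence $w\le\e^2\le\kappa^2$, and by \eqref{F}
\[
\e\xi^\e=w+g\le C\e^{3/4}\sqrt F+2\e^{3/2}\le C\big(\e^{1/4}F+\e^{5/4}\big).
\]
Dividing by $\e$ gives the claim.
\end{proof}

\section{Positivity of the density}\label{s:dens}

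In this section and the next we fix an open set $U\subset M$ and sequences
$\e_n\to0$, $t_n\to t_0>0$. We write $u_n,v_n,e_n,\xi_n,\TT_n$ for
$u^\e,\pa_tu^\e,e^\e,\xi^\e,\TT^\e$ with $\e=\e_n$ and $t=t_n$, and we assume
that
\begin{equation}\label{diss}
\sup_n\int_K\e_nv_n^2\dV<\infty\quad\text{for every compact }K\subset U.
\end{equation}
The symbol $\xi_n$ also denotes the signed measure $\xi_n\dV$. Define
\[
d\mu_n:=e_n\dV,\qquad \sigma_n:=\mu_n\lfloor\{|u_n|\le\alpha\},\qquad
d\omega_n:=(e_n+\e_nv_n^2)\dV .
\]
Along a subsequence, $\mu_n\to\mu$, $\sigma_n\to\sigma$ and $\xi_n\to\xi$ as
Radon measures on $M$, and $\omega_n\to\omega$ on $U$. Since $|\xi_n|\le e_n$,
Proposition \ref{p:rel} gives
\begin{equation}\label{sign}
-\mu\le\xi\le0\quad\text{on all of }M .
\end{equation}

Fix a smooth nonincreasing function $\gamma$ with $\gamma=1$ in $[0,\frac12]$
and $\gamma=0$ in $[1,\infty)$. The smoothed density ratio of a measure
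$\lambda$ is
\[
[\lambda]_r(x):=r^{1-N}\int\gamma\Big(\frac{|y-x|}r\Big)\,d\lambda(y).
\]
Our goal is the following result.

\begin{proposition}\label{p:dens}
For $\mu$-a.e.\ $x\in U$ we have $\limsup_{r\to0}[\mu]_r(x)>0$.
\end{proposition}

The proof uses three short lemmas. Below, $K\subset U$ is compact, and $r_0$,
$K'$ are as in \eqref{K}--\eqref{geo}.

\begin{lemma}\label{l:mono}
For $x\in K$ and $0<r\le r_0$,
\[
r\,\pa_r[\mu_n]_r(x)\ge-[\xi_n]_r(x)-Cr[\omega_n]_r(x).
\]
\end{lemma}

\begin{proof}
Let $\rho(y):=|y-x|$ and $Y:=\gamma\nabla(\rho^2/2)$, where $\gamma$ and
$\gamma'$ are evaluated at $\rho/r$. Then
$DY=\gamma\Hess(\rho^2/2)+\frac\rho r\gamma'\,\nabla\rho\otimes\nabla\rho$.
We have
\[
\tr\TT_n=(N-1)e_n-\xi_n,\qquad |\TT_n|\le Ce_n,\qquad
\TT_n(\nabla\rho,\nabla\rho)\le e_n .
\]
Since $\gamma'\le0$, these relations and \eqref{geo} imply
\[
\TT_n:DY\ge\Big((N-1)\gamma+\frac\rho r\gamma'\Big)e_n-\gamma\xi_n
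-Cr\gamma e_n .
\]
The integral of the first term on the right equals
$-r^N\pa_r[\mu_n]_r(x)$. To conclude, use \eqref{stress} and
$|\e_nv_n\langle\nabla u_n,Y\rangle|\le r\gamma\,(e_n+\e_nv_n^2)$.
\end{proof}

\begin{lemma}\label{l:avg}
For $0<r\le r_0$,
\[
\int_K\frac{[\omega_n]_r}{[\mu_n]_r}\,d\mu_n\le C\omega_n(K').
\]
\end{lemma}

\begin{proof}
The integrand is at most $\omega_n(B_r(x))/\mu_n(B_{r/2}(x))$. By Fubini's
theorem, the integral is therefore at most
\[
\int_{K'}\bigg(\int_{K\cap B_r(y)}\frac{d\mu_n(x)}{\mu_n(B_{r/2}(x))}\bigg)
d\omega_n(y).
\]
Cover $B_r(y)$ by $C(L)$ balls $B$ of radius $r/4$. If $x\in B$, then
$B\subset B_{r/2}(x)$. So each $B$ contributes at most $1$ to the inner
integral.
\end{proof}

\begin{lemma}\label{l:layer}
We have $\mu\le C\sigma$ in $U$.
\end{lemma}

\begin{proof}
Let $\zeta\in C^1_c(U)$ be nonnegative. Multiplying \eqref{ac} by
$\e_n\zeta f(u_n)$ and integrating, we get
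\[
\int\zeta\Big(\e_nf'(u_n)|\nabla u_n|^2+\frac{f(u_n)^2}{\e_n}\Big)\dV
=-\int\e_nf(u_n)\big(\zeta v_n+\langle\nabla\zeta,\nabla u_n\rangle\big)\dV .
\]
Since $f(u_n)^2\le C\e_ne_n$, the right hand side is at most
$C(\zeta)\,\e_n\,\omega_n(\suppo\zeta)$, which tends to $0$. By \eqref{F}, the
bracket on the left is at least $ce_n$ where $|u_n|>\alpha$, and at least
$-Ce_n$ elsewhere. Hence $c(\mu-\sigma)(\zeta)\le C\sigma(\zeta)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:dens}]
Take $\zeta\in C_c(U)$ with $0\le\zeta\le1$, and let $K:=\suppo\zeta$. Set
$m_n(x,r):=[\mu_n]_r(x)+r$ and $\log^-s:=\max\{-\log s,0\}$. In Steps 1 and 2,
$n$ is large and $x\in K$ is a point with $|u_n(x)|\le\alpha$.

\smallskip\noindent\emph{Step} 1. By \eqref{grad}, $|u_n|\le(1+\alpha)/2$ in a
geodesic ball of radius $c\e_n\le\e_n/2$ around $x$. In that ball
$e_n\ge c/\e_n$. Therefore $m_n(x,\e_n)\ge c$.

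\smallskip\noindent\emph{Step} 2. Proposition \ref{p:rel} and \eqref{geo} give
$[\xi_n]_r(x)\le C\e_n^{1/4}m_n(x,r)$. So, by Lemma \ref{l:mono},
\[
\pa_r\log m_n(x,r)\ge-\frac{C\e_n^{1/4}}r
-C\,\frac{[\omega_n]_r(x)}{[\mu_n]_r(x)} .
\]
We integrate from $\e_n$ to $r\in[\e_n,r_0]$. Since $\e_n^{1/4}|\log\e_n|$ is
bounded, Step 1 yields
\[
\log^-m_n(x,r)\le C+C\int_0^{r_0}\frac{[\omega_n]_s(x)}{[\mu_n]_s(x)}\,ds .
\]

\smallskip\noindent\emph{Step} 3. Integrate the last inequality against
$\zeta\,d\sigma_n\le d\mu_n$. By Lemma \ref{l:avg} and \eqref{diss},
\[
\int\zeta\,\log^-m_n(\cdot,r)\,d\sigma_n\le C\qquad(\e_n\le r\le r_0),
\]
with $C$ independent of $n$ and $r$. For fixed $r$, the functions
$m_n(\cdot,r)\ge r$ are equi-Lipschitz on $K$, so they converge uniformly there
to $[\mu]_r+r$. Hence
\[
\int\zeta\,\log^-\big([\mu]_r+r\big)\,d\sigma\le C\qquad(0<r\le r_0).
\]
By Fatou's lemma, $\liminf_{r\to0}\log^-([\mu]_r+r)<\infty$ at $\sigma$-a.e.\
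point of $\{\zeta>0\}$. At such a point $\limsup_{r\to0}[\mu]_r>0$. Since
$\zeta$ is arbitrary, Lemma \ref{l:layer} completes the proof.
\end{proof}

\section{Equipartition of the energy}\label{s:van}

We keep the setting of Section \ref{s:dens}. The point of this section is that a
negative discrepancy would make the density ratio decay like a power of $r$.

\begin{proposition}\label{p:van}
We have $\xi=0$ in $U$.
\end{proposition}

\begin{proof}
By \eqref{sign}, $\xi=-\theta\mu$ with $0\le\theta\le1$. For fixed $x$ and $r$,
each term in Lemma \ref{l:mono} is the integral of a fixed function in
$C_c(U)$. So we may let $n\to\infty$. For $x\in U\cap\suppo\mu$ and small $r$,
this gives
\begin{equation}\label{limmono}
r\,\pa_r\log[\mu]_r(x)\ge\frac{[\theta\mu]_r(x)}{[\mu]_r(x)}
-Cr\,\frac{[\omega]_r(x)}{[\mu]_r(x)} .
\end{equation}
Note that
$[\lambda]_r(x)=r^{1-N}\int_{1/2}^1|\gamma'(s)|\,\lambda(B_{sr}(x))\,ds$.
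Thus, by Theorem \ref{t:bes}, the right hand side of \eqref{limmono} tends to
$\theta(x)$ as $r\to0$, for $\mu$-a.e.\ $x\in U$. If $\theta(x)>0$ at such a
point, then $r\,\pa_r\log[\mu]_r(x)\ge\theta(x)/2$ for small $r$, and so
\[
[\mu]_r(x)\le C(x)\,r^{\theta(x)/2}\to0\quad\text{as }r\to0 .
\]
By Proposition \ref{p:dens}, this can happen only on a $\mu$-null set.
\end{proof}

\section{Brakke's inequality}\label{s:br}

We can now state and prove the main result. The upper derivative is the
two-sided one,
\[
\ud_{t_0}\mu_t(\phi):=\limsup_{t\to t_0}
\frac{\mu_t(\phi)-\mu_{t_0}(\phi)}{t-t_0}.
\]
Let $\mu$ be a Radon measure on $M$ and let $\phi\in C^2_c(M;[0,\infty))$.
Suppose that, in the open set $\{\phi>0\}$,
\begin{itemize}
\item[$(a)$] $\mu$ is $(N-1)$-rectifiable;
\item[$(b)$] $\delta V_\mu$ is a Radon measure, absolutely continuous with
respect to $\mu$;
\item[$(c)$] the mean curvature satisfies $\int\phi|\vec H|^2d\mu<\infty$.
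\end{itemize}
Then we set
\[
\mathfrak B(\mu,\phi):=\int_{\{\phi>0\}}\big\{-\phi|\vec H|^2+
\langle\nabla\phi,T_x\mu^\perp(\vec H)\rangle\big\}\,d\mu .
\]
In all other cases $\mathfrak B(\mu,\phi):=-\infty$. Observe that
$\mathfrak B(\mu,\phi)$ depends only on $\mu\lfloor\{\phi>0\}$.

\begin{theorem}\label{main}
Assume $(H_0)$, and let $u^\e$ be solutions of \eqref{ac} satisfying $(H_1)$.
Let $\{\mu_t\}_{t>0}$ be any limit family as in Proposition \ref{p:comp}. Then
$\mu_t$ is $(N-1)$-rectifiable for a.e.\ $t>0$, and
\begin{equation}\label{brakke}
\ud_{t_0}\mu_t(\phi)\le\mathfrak B(\mu_{t_0},\phi)
\end{equation}
for every $t_0>0$ and every $\phi\in C^2_c(M;[0,\infty))$.
\end{theorem}

The theorem will follow from the next statement about a sequence of time slices.

\begin{proposition}\label{p:slice}
Let $\phi\in C^2_c(M;[0,\infty))$, $\e_n\to0$ and $t_n\to t_0>0$. Assume that
\[
\mu^{\e_n}_{t_n}\to\mu\quad\text{as Radon measures on }M,\qquad
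\frac d{dt}\mu^{\e_n}_t(\phi)\Big|_{t=t_n}\to b\in\re .
\]
Then $b\le\mathfrak B(\mu,\phi)$.
\end{proposition}

\subsection{Proof of Proposition \ref{p:slice}}

\noindent\emph{Step} 1. Let $U:=\{\phi>0\}$, and use the notation of Section
\ref{s:dens}. By \eqref{semi}, along a subsequence,
\[
\int_M\e_n\phi v_n^2\dV\to A<\infty .
\]
Thus \eqref{diss} holds, and Sections \ref{s:dens} and \ref{s:van} apply. Where
$\nabla u_n\ne0$, let $S_n$ be the hyperplane orthogonal to $\nabla u_n$. Define
the varifolds
\[
V_n(\psi):=\int_{\{\nabla u_n\neq0\}}\psi(x,S_n)\,\e_n|\nabla u_n|^2\dV .
\]
Then $\|V_n\|=\mu_n+\xi_n$ and $\TT_n=\e_n|\nabla u_n|^2S_n-\xi_nI$. Along a
further subsequence $V_n\to V$ on $M$. By Proposition \ref{p:van},
$\|V\|=\mu$ in $U$. By \eqref{stress}, for every $C^1$ field $Y$ with compact
support in $M$,
\begin{equation}\label{fv}
\lim_{n\to\infty}\int_M\e_nv_n\langle\nabla u_n,Y\rangle\dV
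=\delta V(Y)-\int_M\di Y\,d\xi .
\end{equation}

\smallskip\noindent\emph{Step} 2. If $\suppo Y\subset U$, the last integral
vanishes. Since
$\langle\nabla u_n,Y\rangle^2=|\nabla u_n|^2|S_n^\perp Y|^2$, the
Cauchy-Schwarz inequality then gives
\begin{equation}\label{cs}
|\delta V(Y)|^2\le A\int\frac{|S^\perp Y|^2}\phi\,dV(x,S).
\end{equation}
So $V$ has locally bounded first variation in $U$. Since
$[\mu]_r(x)\le r^{1-N}\mu(B_r(x))$, Proposition \ref{p:dens} and Theorem
\ref{t:all} show that, in $U$, the measure $\mu$ is rectifiable and $V=V_\mu$.

Consider the Hilbert space of fields in $L^2(U;\phi^{-1}\mu)$ that are tangent
to $M$ and orthogonal to $T_x\mu$. By \eqref{cs}, the map
$T_x\mu^\perp(Y)\mapsto-\delta V(Y)$ is a well defined linear functional, of
norm at most $\sqrt A$, on a subspace of it. By Riesz's theorem it is
represented by an element of this Hilbert space of norm at most $\sqrt A$, which
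we write as $\phi\vec H$. Hence, for $\suppo Y\subset U$,
\begin{equation}\label{H}
\delta V(Y)=-\int_U\langle\vec H,Y\rangle\,d\mu,\qquad
\vec H\perp T_x\mu,\qquad\int_U\phi|\vec H|^2d\mu\le A .
\end{equation}
In particular $(a)$, $(b)$ and $(c)$ hold.

\smallskip\noindent\emph{Step} 3. By \eqref{dt}, and by \eqref{fv} with
$Y=\nabla\phi$,
\[
b=-A-\int S:\Hess\phi\,dV+\int_M\Delta\phi\,d\xi .
\]
Every point of $M\setminus U$ is a minimum point of $\phi$, so $\Hess\phi\ge0$
there. Moreover $\xi\le0$ in $M$ and $\xi=0$ in $U$. Therefore
\begin{equation}\label{b}
b\le-A-\int_UT_x\mu:\Hess\phi\,d\mu .
\end{equation}
Let $\chi:=1-\gamma$ and $\tau>0$. The field $\chi(\phi/\tau)\nabla\phi$ has
compact support in $U$, so \eqref{H} gives
\[
\int_U\chi\Big(\frac\phi\tau\Big)
\big\{T_x\mu:\Hess\phi+\langle\vec H,\nabla\phi\rangle\big\}\,d\mu
=-\int_U\chi'\Big(\frac\phi\tau\Big)
\frac{|T_x\mu(\nabla\phi)|^2}\tau\,d\mu .
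\]
By \eqref{sqrt}, the right hand side is bounded in absolute value by
$C\mu(\{0<\phi\le\tau\})$, which tends to $0$ as $\tau\to0$. On the left we may
use dominated convergence, because
$|\vec H||\nabla\phi|\le C\sqrt\phi\,|\vec H|$. Thus
\[
-\int_UT_x\mu:\Hess\phi\,d\mu=\int_U\langle\vec H,\nabla\phi\rangle\,d\mu .
\]
Together with \eqref{H} and \eqref{b}, this gives
$b\le\mathfrak B(\mu,\phi)$. \qed

\begin{remark}
In the arXiv version of \cite{PP2}, the transport term is treated by
approximating $\phi$ in $C^2$ by functions with compact support in
$\{\phi>0\}$. This is possible only if $\Hess\phi$ vanishes on the boundary of
that set. Step 3 uses the sign of $\Hess\phi$ instead, and so covers every test
function. Note also that \eqref{H} gives $\vec H\perp T_x\mu$ without any appeal
to integrality.
\end{remark}

\subsection{Proof of Theorem \ref{main}}

Fix $t_0>0$ and $\phi$, and let $b:=\ud_{t_0}\mu_t(\phi)$. By Proposition
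\ref{p:comp}, $b<\infty$. We may assume $b>-\infty$, since otherwise
\eqref{brakke} is trivial. Choose $s_n\to t_0$, $s_n\ne t_0$, along which the
difference quotients of $\mu_t(\phi)$ tend to $b$. After replacing $\{\e_n\}$ by
a subsequence that decreases fast enough, we have
\[
b_n:=\frac{\mu^{\e_n}_{s_n}(\phi)-\mu^{\e_n}_{t_0}(\phi)}{s_n-t_0}\to b .
\]
By the mean value theorem there is $t_n$ between $t_0$ and $s_n$ such that
$\frac d{dt}\mu^{\e_n}_t(\phi)\big|_{t=t_n}=b_n$. By $(H_1)$ we may assume that
$\mu^{\e_n}_{t_n}$ converges to a Radon measure $\mu$. Proposition
\ref{p:slice} then gives $b\le\mathfrak B(\mu,\phi)$.

To obtain \eqref{brakke}, it remains to check that $\mu=\mu_{t_0}$ in
$\{\phi>0\}$. Let $\psi\in C^2_c(\{\phi>0\})$. Since $\phi\ge c$ on
$\suppo\psi$, it follows from \eqref{dt} and \eqref{semi} that, for $t$ near
$t_0$,
\[
\Big|\frac d{dt}\mu^\e_t(\psi)\Big|
\le C\Big(1+\int_M\e\phi(\pa_tu^\e)^2\dV\Big)
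\le C'\Big(C'-\frac d{dt}\mu^\e_t(\phi)\Big).
\]
Integrating over the interval with endpoints $t_0$ and $s_n$, which contains
$t_n$, we find
\[
\big|\mu^{\e_n}_{t_n}(\psi)-\mu^{\e_n}_{t_0}(\psi)\big|
\le C'(C'-b_n)\,|s_n-t_0|\to0 .
\]
Hence $\mu(\psi)=\mu_{t_0}(\psi)$, and \eqref{brakke} is proved.

Finally, take countably many $\phi_j\in C^2_c(M;[0,\infty))$ such that the sets
$\{\phi_j>0\}$ cover $M$. By Proposition \ref{p:comp}, at a.e.\ $t>0$ all the
functions $t\mapsto\mu_t(\phi_j)$ have a finite derivative. For such $t$,
\eqref{brakke} gives $\mathfrak B(\mu_t,\phi_j)>-\infty$ for every $j$, and so
$\mu_t$ is $(N-1)$-rectifiable. \qed

\begin{thebibliography}{99}

\bibitem{All} W. K. Allard, \emph{On the first variation of a varifold},
Ann. of Math. (2) \textbf{95} (1972), 417--491.

\bibitem{AS} L. Ambrosio, H. M. Soner, \emph{A measure theoretic approach to
higher codimension mean curvature flows}, Ann. Scuola Norm. Sup. Pisa Cl. Sci.
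(4) \textbf{25} (1997), 27--49.

\bibitem{Br} K. A. Brakke, \emph{The Motion of a Surface by its Mean
Curvature}, Princeton University Press, 1978.

\bibitem{Chen} X. Chen, \emph{Global asymptotic limit of solutions of the
Cahn-Hilliard equation}, J. Differential Geom. \textbf{44} (1996), 262--311.

\bibitem{HT} J. E. Hutchinson, Y. Tonegawa, \emph{Convergence of phase
interfaces in the van der Waals-Cahn-Hilliard theory}, Calc. Var. Partial
Differential Equations \textbf{10} (2000), 49--84.

\bibitem{Ilm1} T. Ilmanen, \emph{Convergence of the Allen-Cahn equation to
Brakke's motion by mean curvature}, J. Differential Geom. \textbf{38} (1993),
417--461.

\bibitem{Ilm2} T. Ilmanen, \emph{Elliptic regularization and partial regularity
for motion by mean curvature}, Mem. Amer. Math. Soc. \textbf{108} (1994),
no.~520.

\bibitem{LT} T. Laux, K. Takasao, \emph{Convergence of a vector-valued
Allen-Cahn system to Brakke's multiphase mean curvature flow},
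arXiv:2608.26842.

\bibitem{Lie} G. M. Lieberman, \emph{Second Order Parabolic Differential
Equations}, World Scientific, 1996.

\bibitem{Mat} P. Mattila, \emph{Geometry of Sets and Measures in Euclidean
Spaces}, Cambridge University Press, 1995.

\bibitem{MR} L. Mugnai, M. R\"oger, \emph{The Allen-Cahn action functional in
higher dimensions}, Interfaces Free Bound. \textbf{10} (2008), 45--78.

\bibitem{PP1} A. Pisante, F. Punzo, \emph{Allen-Cahn approximation of mean
curvature flow in Riemannian manifolds I, uniform estimates}, arXiv:1308.0569.

\bibitem{PP2} A. Pisante, F. Punzo, \emph{Allen-Cahn approximation of mean
curvature flow in Riemannian manifolds II, Brakke's flows}, arXiv:1308.0570.

\bibitem{RS} M. R\"oger, R. Sch\"atzle, \emph{On a modified conjecture of De
Giorgi}, Math. Z. \textbf{254} (2006), 675--714.

\bibitem{Sato} N. Sato, \emph{A simple proof of convergence of the Allen-Cahn
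equation to Brakke's motion by mean curvature}, Indiana Univ. Math. J.
\textbf{57} (2008), 1743--1751.

\bibitem{Sim} L. Simon, \emph{Lectures on Geometric Measure Theory}, Proc.
Centre Math. Anal. Austral. Nat. Univ. \textbf{3}, 1983.

\bibitem{Son} H. M. Soner, \emph{Ginzburg-Landau equation and motion by mean
curvature, I: convergence}, J. Geom. Anal. \textbf{7} (1997), 437--475.

\bibitem{TT} K. Takasao, Y. Tonegawa, \emph{Existence and regularity of mean
curvature flow with transport term in higher dimensions}, Math. Ann.
\textbf{364} (2016), 857--935.

\end{thebibliography}

\end{document}
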